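# Springer's odd degree theorem for involutions with a small anisotropic kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an anisotropic unitary involution on an algebra of degree 12 and index 4 stays anisotropic over every extension of odd degree. We prove the same for orthogonal involutions of degree 16, and of degree 24 and index 8, if the discriminant is trivial and one component of the Clifford algebra has index at most 2. Both results follow from a descent theorem for anisotropic kernels, in which the degree of the algebra is arbitrary.

## 1. Introduction

Let $F$ be a field of characteristic not 2, and let $(A,\sigma)$ be a central simple algebra with involution over $F$ whose index is a power of 2. We ask whether an anisotropic $\sigma$ stays anisotropic over every extension $L/F$ of odd degree. For split $A$ this is Springer's theorem. For orthogonal involutions it is equivalent, by Karpenko [K], to his conjecture that anisotropy is preserved by generic splitting.

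Bayer-Fluckiger and Lenstra [BL] proved the analogous statement for hyperbolicity. Parimala, Sridharan, and Suresh [PSS] answered the question for orthogonal involutions of index 2. Black and Quéguiner-Mathieu [BQ] treated orthogonal involutions of degree 12 and unitary involutions of degree 6. Their paper is the closest to this note, and they too use exceptional isomorphisms. Nokhodkar [N] recently settled the case when $L/F$ is Galois, by descending forms with an invariant isometry class.

We do not settle the general question. We prove new cases of it, with no condition on the field $F$ or on the odd degree extension $L/F$. Our main result is Theorem 3.3, and the cases named in the abstract are in Corollary 3.4.

The anisotropic kernel of $\sigma_L$ is isomorphic to its conjugates over $F$. We replace it, by the equivalence $A_3\equiv D_3$ or by triality, with an orthogonal involution of index at most 2. This involution determines a hermitian form only up to a scalar, and no Witt class over $F$ is given for it. We construct such a class in Proposition 3.1.

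## 2. Preliminaries

Let $D$ be a division algebra whose degree over its center $Z$ is a power of 2. Let $\theta$ be an involution of $D$ with $Z^\theta=F$, and fix $\varepsilon=\pm1$. For an étale $F$-algebra $E$, a *form over $E$* is a nonsingular $\varepsilon$-hermitian form over $(D\otimes_FE,\theta\otimes1)$. We denote the Witt group of these forms by $W(E)$. It is a module over the Witt ring of $E$.

Witt cancellation holds for these forms. Two forms over a field $E$ have adjoint involutions that are isomorphic over $Z\otimes_F E$ if and only if one form is isometric to a multiple of the other by an element of $E^\times$; see [KMRT], Sections 4 and 12.

We shall use the following known results.

**(A)** ([S], Chapter 2, Section 5, and [BL].) Let $E'/E$ be finite étale, and let $s\colon E'\to E$ be a linear form such that $s(xy)$ is nondegenerate. The transfer $s_*\colon W(E')\to W(E)$ commutes with extension of scalars. It satisfies $s_*(q\cdot w_{E'})=s_*(q)\cdot w$ for a quadratic form $q$ over $E'$ and $w\in W(E)$.

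Suppose that $E'=E(\lambda)$ is a field of degree $n$ over $E$, with $\lambda\ne0$. Define $s$ by $s(1)=1$ and $s(\lambda^j)=0$ for $0<j<n$. Then in the Witt ring of $E$ we have
$$s_*\langle1,-\lambda\rangle=\langle1,-N_{E'/E}(\lambda)\rangle,\qquad\text{and}\quad s_*\langle1\rangle=\langle1\rangle\ \text{ if $n$ is odd.}$$

**(B)** (Springer; [PSS].) An anisotropic orthogonal involution on an algebra of index at most 2 stays anisotropic over every extension of odd degree.

**(C)** ([KMRT], Theorem 15.24.) The Clifford algebra and the discriminant algebra define mutually inverse equivalences between algebras of degree 6 with orthogonal involution and algebras of degree 4 with unitary involution. The morphisms are the isomorphisms over the base field. Both constructions commute with extension of scalars.

**(D)** ([KMRT], (9.14) and Theorem 42.3.) Let $(B,\tau)$ be orthogonal, with trivial discriminant and degree divisible by 4. Write its Clifford algebra, with the canonical involution, as $(C^+,\tau^+)\times(C^-,\tau^-)$. Then
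$$2[C^\pm]=0,\qquad [C^+]+[C^-]=[B].$$
If $\deg B=8$, then $(C^\pm,\tau^\pm)$ are orthogonal of degree 8 with trivial discriminant, and
$$C(C^+,\tau^+)\simeq(B,\tau)\times(C^-,\tau^-).$$
If moreover $B$ is split, then a reflection induces an isomorphism $(C^+,\tau^+)\simeq(C^-,\tau^-)$.

For a finite separable extension $L/F$ we write $L_2=L\otimes_FL$, and we denote the two embeddings by $i_1,i_2\colon L\to L_2$. We say that an object $x$ over $L$ is *invariant* if $i_1^*x\simeq i_2^*x$. No cocycle condition is imposed.

Part (a) of the next lemma goes back to Rosenberg and Ware [RW], and part (b) is Scharlau's norm principle. For part (c) compare [BQ].

**Lemma 2.1** (well known). *Let $L/F$ be a separable extension of odd degree $n$.*

*(a) The map $W(F)\to W(L)$ is injective, and its image consists of the invariant classes.*

*(b) Let $E'/E$ be finite étale, $w\in W(E)$, and $\lambda\in E'^\times$. If $\lambda w_{E'}=w_{E'}$, then $N_{E'/E}(\lambda)\,w=w$.*

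*(c) If $w,w'\in W(F)$ and $w_L=\lambda w'_L$ with $\lambda\in L^\times$, then $w=\mu w'$ for some $\mu\in F^\times$.*

*(d) An invariant class $\beta\in\operatorname{Br}(L)$ with $2\beta=0$ comes from a class of the same index in $\operatorname{Br}(F)$.*

*Proof.* We prove (a). By (A) there is $s\colon L\to F$ with $s_*\langle1\rangle=\langle1\rangle$. Then $s_*(w_L)=w$, which gives the injectivity. If $w\in W(L)$ is invariant, then
$$(s_*w)_L=(1\otimes s)_*(i_2^*w)=(1\otimes s)_*(i_1^*w)=(s_*\langle1\rangle)_L\cdot w=w.$$

We prove (b). We may assume that $E$ and $E'$ are fields. If $[E':E(\lambda)]$ is even, then the norm is a square. If it is odd, then by (a) we may replace $E'$ by $E(\lambda)$. We then apply the transfer of (A) to $\langle1,-\lambda\rangle w_{E'}=0$.

In (c) we may likewise assume that $L=F(\lambda)$. By (A) we have $s_*\langle1\rangle=\langle1\rangle$ and $s_*\langle\lambda\rangle=\langle N_{L/F}(\lambda)\rangle$. Hence $w=N_{L/F}(\lambda)w'$.

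For (d), set $\alpha=\operatorname{cor}_{L/F}\beta$. Corestriction commutes with extension of scalars, so $\alpha_L=n\beta=\beta$. Since $2\alpha=0$, the index of $\alpha$ is a power of 2 and does not change over $L$. ∎

**Lemma 2.2.** *If $(A,\sigma)$ has an isotropic right ideal of reduced dimension $r$ over an extension of odd degree, then it has one over a separable extension of odd degree.*

*Proof.* The $F$-variety of such ideals is smooth. For a smooth variety, the greatest common divisor of the degrees of the closed points is unchanged if we count only points with separable residue field; see [GLL], Theorem 9.2. ∎

## 3. Main result

In the next two propositions $L/F$ is separable of odd degree $n$. We say that an algebra with involution over $L$ *descends* if it is isomorphic to the scalar extension of one over $F$.

**Proposition 3.1.** *Every invariant $L$-algebra with orthogonal involution $(B,\tau)$ of index at most 2 descends.*

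*Proof.* By Lemma 2.1(d), the algebra $B$ is Brauer equivalent to $Q_L$, where $Q$ is $F$ or a quaternion division algebra over $F$. Fix an orthogonal involution on $Q$. Then $\tau$ is adjoint to a hermitian form $g$ over $Q_L$. Since $(B,\tau)$ is invariant,
$$i_2^*g\simeq\lambda\cdot i_1^*g\qquad\text{for some }\lambda\in L_2^\times. \tag{1}$$

We prove that some multiple of $g$ is invariant. Set $L_3=L\otimes_FL\otimes_FL$. Let $g_1,g_2,g_3$ be the extensions of $g$ to $L_3$ along the three embeddings of $L$. Let $\lambda_{jk}$ be the image of $\lambda$ under the embedding of $L_2$ on the factors $j<k$. By (1) we have $g_k\simeq\lambda_{jk}g_j$, whence
$$\lambda_{12}\lambda_{23}\lambda_{13}\cdot g_1\simeq g_1. \tag{2}$$

We regard $L_3$ as an étale algebra of degree $n$ over its first two factors $L_2$. The form $g_1$ is extended from $i_1^*g$. Let $\mu\in L^\times$ be the norm of $\lambda$ along $i_1\colon L\to L_2$. Norms commute with extension of scalars, so
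$$N_{L_3/L_2}(\lambda_{12})=\lambda^n,\qquad N_{L_3/L_2}(\lambda_{13})=i_1(\mu),\qquad N_{L_3/L_2}(\lambda_{23})=i_2(\mu).$$
We apply Lemma 2.1(b) to (2). Since $n$ is odd, Witt cancellation gives
$$\lambda\, i_1(\mu)\,i_2(\mu)\cdot i_1^*g\simeq i_1^*g.$$
Together with (1) this yields
$$i_2^*(\mu g)\simeq i_2(\mu)\lambda\cdot i_1^*g\simeq i_1(\mu)\cdot i_1^*g=i_1^*(\mu g).$$

By Lemma 2.1(a), there is an anisotropic hermitian form $g_0$ over $Q$ such that $(g_0)_L$ is Witt equivalent to $\mu g$. By (B), the form $(g_0)_L$ is anisotropic. Hence $\mu g$ is the sum of $(g_0)_L$ and hyperbolic planes over the division algebra $Q_L$. Thus $\mu g$ is defined over $F$, and so is its adjoint involution $\tau$. ∎

**Proposition 3.2.** *An invariant algebra with involution $(B,\tau)$ over $L$ descends in each of the following cases.*

*(a) The involution $\tau$ is unitary and $\deg B=4$.*

*(b) The involution $\tau$ is orthogonal with trivial discriminant, $\deg B=8$, and one component $C^+$ of its Clifford algebra has class $\gamma_L$, where $\gamma\in\operatorname{Br}(F)$ has index at most 2.*

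*Proof.* We prove (a). The discriminant algebra of $(B,\tau)$, with its orthogonal involution, is invariant by (C). It has degree 6 and exponent at most 2, hence index at most 2. By Proposition 3.1 it descends. By (C), the Clifford algebra of the descended algebra becomes isomorphic to $(B,\tau)$ over $L$.

We prove (b). We first show that $(C^+,\tau^+)$ is invariant. Let $E$ be a field factor of $L_2$; we keep the notation $i_1,i_2$ for the two maps $L\to E$. An isomorphism $i_1^*(B,\tau)\simeq i_2^*(B,\tau)$ induces an isomorphism of Clifford algebras. It takes $i_1^*(C^+,\tau^+)$ either to $i_2^*(C^+,\tau^+)$ or to $i_2^*(C^-,\tau^-)$.

In the second case, (D) gives $\gamma_E=\gamma_E+[i_2^*B]$. Then $i_2^*B$ is split, and $i_2^*(C^-,\tau^-)\simeq i_2^*(C^+,\tau^+)$. So in both cases
$$i_1^*(C^+,\tau^+)\simeq i_2^*(C^+,\tau^+).$$

By Proposition 3.1, we have $(C^+,\tau^+)\simeq(C_0,\rho)_L$ for some $(C_0,\rho)$ over $F$. The discriminant of $\rho$ is trivial over $L$, and hence over $F$. By (D), one of the two components of $C(C_0,\rho)$ becomes isomorphic to $(B,\tau)$ over $L$. ∎

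Let $h$ be a form over $F$, and let $(A,\sigma)$ be its adjoint algebra with involution. We call $\deg A=\operatorname{rk}h\cdot\deg D$ the *degree* of $h$. Note that $D_L$ is a division algebra whenever $[L:F]$ is odd.

**Theorem 3.3.** *Assume one of the following.*

*(a) The involution $\sigma$ is unitary, and $d=4$.*

*(b) The involution $\sigma$ is orthogonal with trivial discriminant, one component of $C(A,\sigma)$ has index at most 2, and $d=8$.*

*If $h$ becomes Witt equivalent to a form of degree $d$ over an extension of odd degree, then $h$ is Witt equivalent to a form of degree $d$ over $F$.*

*Proof.* If $\deg h\le d$, we add hyperbolic planes to $h$. Otherwise $(A,\sigma)$ acquires an isotropic ideal of reduced dimension $(\deg A-d)/2$. By Lemma 2.2, there is a separable extension $L/F$ of odd degree such that
$$h_L\simeq h'\perp(\text{a hyperbolic form}),\qquad\deg h'=d.$$
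The form $h_L$ is defined over $F$. So is the hyperbolic summand, because $D_L$ is a division algebra. By Witt cancellation over $L_2$, the form $h'$ is invariant. Hence its adjoint algebra with involution $(B,\tau)$ is invariant.

We show that $(B,\tau)$ descends. In case (a) this is Proposition 3.2(a).

In case (b) we may assume that $\deg D\ge4$, since otherwise the theorem follows from (B). Let $\gamma$ be the class of a component of $C(A,\sigma)$ of index at most 2. Over the function field of the Severi–Brauer variety of $D_L$, the forms $h$ and $h'$ correspond to Witt equivalent quadratic forms. These have the same discriminant and the same Clifford invariant. It follows that $\tau$ has trivial discriminant.

By Amitsur's theorem, the kernel of the restriction of $\operatorname{Br}(L)$ to this function field is $\{0,[D_L]\}$. By (D), the two components of $C(B,\tau)$ therefore have classes $\gamma_L$ and $\gamma_L+[D_L]$. Thus Proposition 3.2(b) applies.

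We now have $(B,\tau)\simeq(B_0,\tau_0)_L$ with $(B_0,\tau_0)$ defined over $F$. In case (a), this isomorphism identifies the center of $(B_0)_L$ with $Z_L$. An isomorphism of quadratic étale $F$-algebras that is defined over an extension of odd degree is defined over $F$. We may therefore identify the center of $B_0$ with $Z$ so that the isomorphism is $Z_L$-linear.

In both cases the class $[B_0]-[D]\in\operatorname{Br}(Z)$ has order a power of 2 and vanishes over $Z_L$. Hence it is zero, and $\tau_0$ is adjoint to a form $h_0$ over $F$ of degree $d$. We have $h'\simeq\lambda(h_0)_L$ for some $\lambda\in L^\times$, so
$$[h]_L=\lambda[h_0]_L\quad\text{in }W(L).$$
By Lemma 2.1(c), we conclude that $[h]=[\mu h_0]$ for some $\mu\in F^\times$. ∎

**Corollary 3.4.** *An anisotropic algebra with involution $(A,\sigma)$ stays anisotropic over every extension of odd degree in each of the following cases.*

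*(i) The involution is unitary, and $(\deg A,\operatorname{ind}A)$ is $(12,4)$ or $(8,2)$.*

*(ii) The involution is orthogonal with trivial discriminant, one component of $C(A,\sigma)$ has index at most 2, and either $\deg A=16$ or $(\deg A,\operatorname{ind}A)=(24,8)$.*

*Proof.* Suppose that $\sigma_L$ is isotropic, where $[L:F]$ is odd. Then $h_L$ is Witt equivalent to a form of degree $\deg A-2\operatorname{ind}A$. This number is 4 in case (i), and it is 8 for the pairs $(16,4)$ and $(24,8)$. By Theorem 3.3, the form $h$ is isotropic, a contradiction.

It remains to consider the other indices in degree 16. For index 16, the algebra $A_L$ is a division algebra, so $\sigma_L$ cannot be isotropic. For index 8, the involution $\sigma_L$ is hyperbolic, and then so is $\sigma$ by [BL]. For index at most 2 we use (B). ∎

**Remark 3.5.** Karpenko [K] proved that an orthogonal involution that is isotropic over the function field of the Severi–Brauer variety of $A$ is isotropic over some extension of odd degree. Thus his anisotropy conjecture holds in case (ii).

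**Remark 3.6.** The method needs an algebra of index at most 2 from which the anisotropic kernel can be recovered. It says nothing about an orthogonal involution of degree 16 and index 4 whose discriminant is nontrivial, or whose Clifford components both have index at least 4.

## 4. Examples

**Example 4.1.** Let $D$ be any division algebra of degree 4 with a unitary involution $\theta$, and let $a,b,c\in D^\times$ be symmetric. The equation
$$\theta(x)\,a\,x+\theta(y)\,b\,y=c,\qquad x,y\in D,$$
is a system of 16 quadratic equations in 64 unknowns over $F$. It is solvable if and only if the hermitian form $\langle a,b,-c\rangle$ is isotropic. By Corollary 3.4(i), if it has a solution over an extension of odd degree, then it has a solution over $F$.

**Example 4.2.** The condition on the Clifford algebra does not force $A$ to have small index. Let $(D,\theta)$ be a division algebra of degree 8 that is a tensor product of three quaternion algebras with involution, with $\theta$ orthogonal. Then $\theta$ has trivial discriminant, and one component of its Clifford algebra is split; see [KMRT], Theorem 42.11.

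Over the function field of the Severi–Brauer variety of $D$, the form $\langle1\rangle$ therefore corresponds to a quadratic form in the cube of the fundamental ideal. The same holds for $h=\langle1,t_1,t_2\rangle$ over $F(t_1,t_2)$. The form $h$ is anisotropic, as one sees by comparing leading terms. So there exist anisotropic involutions of degree 24 and index 8 that satisfy the hypotheses of Corollary 3.4(ii).
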